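\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{defn}{Definition}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\mult}{^{\scriptscriptstyle\times}}
\newcommand{\Scal}{\mathit{Scal}}
\newcommand{\eps}{\varepsilon}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\pc}{p_{\mathrm c}}
\newcommand{\cb}{\overline c}
\newcommand{\db}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}

\begin{document}
\title[The extremal polynomial as a level set integral]
{Extremal K\"ahler metrics on admissible bundles:\\
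the extremal polynomial as a level set integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Apostolov, Calderbank, Gauduchon and T{\o}nnesen-Friedman proved that an
admissible K\"ahler class on a projective bundle contains an extremal metric
exactly when its extremal polynomial is positive on $(-1,1)$. We give an
elementary proof of their theorem.

We show that for any circle-invariant extremal metric in the class, the value of
the polynomial at $t$ is a positive constant times the integral, over the level
set $z=t$ of the momentum map, of the length of the generator of the action.
Strict positivity follows at once. The argument rests on Stokes' theorem and
Calabi's theorem on isometry groups. It uses no K-energy, no uniqueness theorem
and no deformation of extremal metrics.
\end{abstract}
\maketitle

This paper gives a short proof of the theorem of Apostolov, Calderbank,
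Gauduchon and T{\o}nnesen-Friedman~\cite{ACGT} which decides when an admissible
K\"ahler class contains an extremal metric. A K\"ahler metric is {\it extremal},
in the sense of Calabi~\cite{calabi1}, when the gradient of its scalar curvature
is holomorphic. Metrics of constant scalar curvature (CSC) are the first
examples.

The manifolds in question are projective bundles
$M=P(E_0\oplus E_\infty)\to S$ of complex dimension $m$, where $E_0$ and
$E_\infty$ are projectively flat and $S$ is locally a product of K\"ahler
manifolds $(S_a,\pm\omega_a)$, $a\in\cA$. Scalar multiplication on $E_0$ induces
a circle action on $M$, with generator $K$. Up to scale, the {\it admissible}
classes $\Omega$ are parameterized by real numbers $x_a$, and each has an
{\it extremal polynomial} $F_\Omega$ of degree $\leq m+2$. All definitions are
given in section~\ref{admissible}.

\begin{thm}[{\cite[Theorem 2]{ACGT}}]\label{main}
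Let $M=P(E_0\oplus E_\infty)\to S$ be an admissible bundle whose base is a local
product of CSC K\"ahler manifolds, and let $\Omega$ be an admissible K\"ahler
class.
\begin{enumerate}
\item[(i)] $\Omega$ contains an extremal K\"ahler metric if and only if
$F_\Omega>0$ on $(-1,1)$.
\item[(ii)] In that case $\Omega$ contains an admissible extremal metric. This
metric is CSC if and only if the Futaki invariant $\mathfrak F_\Omega(K)$ is
zero, or equivalently $\deg F_\Omega\leq m+1$.
\item[(iii)] The condition in \textup{(i)} holds when the $x_a$ \textup($a\in
\cA$\textup) are sufficiently small. The admissible classes which contain an
extremal metric form a nonempty open set.
\item[(iv)] Those which contain a CSC metric form a real analytic hypersurface in
this set. It is nonempty if $\cb_1(E_\infty)-\cb_1(E_0)$ is strictly indefinite,
that is, if both signs occur among the $\omega_a$.
\end{enumerate}
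\end{thm}
As in~\cite{ACGT}, a hypersurface may be singular: it is the zero set of a real
analytic function which does not vanish identically on any open set.

When $F_\Omega$ is positive, the metric comes from an ordinary differential
equation, by a construction due to Calabi and developed in
\cite{guan,hwang,hwang-singer,christina,ACGT}. The difficulty is the converse,
since the extremal metric is not assumed to have any special form. The proof
in~\cite{ACGT} first obtains $F_\Omega\geq0$ from the Chen--Tian lower bound for
the modified K-energy~\cite{CT}. It then excludes repeated roots by combining
the LeBrun--Simanca openness theorem~\cite{LS}, a discriminant argument, the
uniqueness of extremal metrics and the classification of hamiltonian $2$-forms.

The later treatments that we know also depend on deep analytic results, such as
lower bounds for weighted K-energies~\cite{AMT,lahdili} or their
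coercivity~\cite{AJL,jubert}. Recently Liu~\cite{liu}, for his fivefold, used
openness and uniqueness to approximate a hypothetical extremal metric by
admissible ones, and concluded that a root of $F_\Omega$ would force $K$ to have
zero length at an interior value of the momentum map. We replace these arguments
by an exact formula.

\begin{thm}\label{level}
Let $M$ and $\Omega$ be as in Theorem~\ref{main}, with $\Omega$ scaled as in
\eqref{class}. There is a constant $C>0$ such that for any $K$-invariant extremal
K\"ahler metric $g$ in $\Omega$, with momentum map $z\colon M\to[-1,1]$,
\begin{equation}\label{level-formula}
F_\Omega(t)=\frac1C\int_{z^{-1}(t)}|K|_g\,dA_g\qquad(-1<t<1),
\end{equation}
where $dA_g$ is the induced riemannian measure. In particular $F_\Omega>0$ on
$(-1,1)$.
\end{thm}

The model for this formula is Donaldson's integration by parts on toric
manifolds~\cite{donaldson}, which was used to prove stability by Zhou and
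Zhu~\cite{ZZ}. In the toric case every invariant metric is described on the
momentum polytope. Here no such description is available, and we use instead the
fact that
\[
\int_M\bigl(f(z)\Scal_g+f''(z)|K|_g^2\bigr)\mu_g
\]
is the same for all invariant metrics in the class. This fact is known: it is
Lahdili's invariance of the total weighted scalar
curvature~\cite[Lemma 2]{lahdili}, and we reprove it. Our contribution is to
apply it to an {\it unweighted} extremal metric, with the weight $f$ as a test
function, and so to recover $F_\Omega$ pointwise.

Apart from textbook material, the only result we quote is the following. We need
it only to make an extremal metric $K$-invariant.

\begin{thm}[Calabi~\cite{calabi2}]\label{calabi}
If $g$ is an extremal K\"ahler metric on a compact connected complex manifold
$M$, then the identity component of its group of holomorphic isometries is a
maximal compact subgroup of the identity component $\Aut_0(M)$ of the
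automorphism group.
\end{thm}

The paper is arranged as follows. In section~\ref{admissible} we derive what we
need about admissible metrics and the extremal polynomial, so that no result
of~\cite{ACGT} is assumed. Section~\ref{invariant} contains the main argument, in
which one application of Stokes' theorem compares an arbitrary invariant metric
with an explicit one. In section~\ref{extremal} we deduce Theorems~\ref{level}
and~\ref{main}.

\tableofcontents

\section{Admissible metrics and the extremal polynomial}\label{admissible}

The definitions and most of the notation in this section are those
of~\cite{ACGT}, and the results are known. We put $d^c=i(\db-\partial)$, so that
$dd^c=2\ddb$. A K\"ahler metric $g$ has K\"ahler form $\omega=g(J\cdot,\cdot)$,
volume form $\mu_g=\omega^m/m!$, Ricci form $\rho$ and scalar curvature
$\Scal_g=2\tr_\omega\rho$. The $(1,0)$-gradient of a complex function $u$ is the
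$(1,0)$ vector field $W$ with $\iota_W\omega=i\db u$.

\subsection{Admissible bundles}\label{bundles}

An {\it admissible bundle} $M=P(E_0\oplus E_\infty)\to S$ over a CSC base is
given by the following data.
\begin{itemize}
\item A compact connected complex manifold $S$ of dimension $d>0$, covered by a
product of K\"ahler manifolds $(S_a,\pm g_a,\pm\omega_a)$, $a\in\cA$, such that
the forms $\omega_a$ descend to $S$. The factor $S_a$ has complex dimension
$d_a>0$ and constant scalar curvature $\pm2d_as_a$.
\item Projectively flat hermitian holomorphic bundles $E_0,E_\infty\to S$ of
ranks $d_0+1$ and $d_\infty+1$, with
$\cb_1(E_\infty)-\cb_1(E_0)=\sum_{a\in\cA}[\omega_a/2\pi]$, where
$\cb_1=c_1/\mathrm{rank}$.
\end{itemize}
The fibres of $M$ have dimension $n=d_0+d_\infty+1$, and $m=n+d$.

For $j=0,\infty$, let $r_j$ be the norm on $E_j$ and $-i\gamma_j\otimes
\mathit{Id}$ its Chern curvature. After a conformal change of one norm, we have
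$\gamma_\infty-\gamma_0=\sum_{a\in\cA}\omega_a$. If $\gamma_j=\ddb\kappa_j$
locally, then $e^{\kappa_j}r_j^2$ is flat, so there are holomorphic linear fibre
coordinates $w_j$ with $r_j^2=e^{-\kappa_j}|w_j|^2$. These identify
$\hat S=P(E_0)\times_SP(E_\infty)$ locally with
$\C P^{d_0}\times S\times\C P^{d_\infty}$. The forms
\begin{equation}\label{FS}
\omega_0=dd^c\log r_0+\gamma_0,\qquad
-\omega_\infty=dd^c\log r_\infty+\gamma_\infty
\end{equation}
on $\hat S$ are the Fubini--Study forms $\ddb\log|w_j|^2$ of the two projective
factors. We set
\[
x_0=1,\qquad x_\infty=-1,\qquad s_0=d_0+1,\qquad s_\infty=-(d_\infty+1).
\]
From now on $a$ ranges over $\cA\cup\{0,\infty\}$ unless we say otherwise. The
Ricci form $\rho_a$ of each factor of $\hat S$ satisfies
$\tr_{\omega_a}\rho_a=d_as_a$.

Let $\C\mult$ act on $M$ by scalar multiplication on $E_0$. Let $K$ generate the
action of the unit circle, and put
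\[
N=-JK,\qquad Z=\tfrac12(N-iK),
\]
so that $Z$ is a holomorphic $(1,0)$ vector field. The zero set of $K$ is
$P(E_0)\cup P(E_\infty)$, and its complement $M^0$ is a principal
$\C\mult$-bundle over $\hat S$. On $M^0$ we put $y=\log(r_0/r_\infty)$ and
$\theta=d^cy$. Then $Ny=\theta(K)=1$, and $d\theta=\sum_a\omega_a$ by~\eqref{FS}.

\subsection{Admissible classes and metrics}\label{metrics}

Let $\cX$ be the set of $x\in(-1,1)^\cA$ such that each $x_a$ is nonzero and has
the sign of $\omega_a$. The form
$\eta=\gamma_0+\gamma_\infty+dd^c\log(r_0^2+r_\infty^2)$ is smooth on $M$. The
{\it admissible classes} are the positive multiples of the classes
\begin{equation}\label{class}
\Omega=[\eta]+\sum_{a\in\cA}[\omega_a]/x_a,\qquad x\in\cX.
\end{equation}
Theorem~\ref{main} is insensitive to scale, so we always take $\Omega$ in this
form. We put
\[
\pc(t)=\prod_a(1+x_at)^{d_a},\qquad
\sigma(t)=\sum_a\frac{2d_as_ax_a}{1+x_at},\qquad
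\nu=\bigwedge_a\frac{(\omega_a/x_a)^{d_a}}{d_a!},
\]
and $C=2\pi\int_{\hat S}\nu>0$.

A {\it profile} is a smooth function $\Theta$ on $[-1,1]$ which is positive on
$(-1,1)$ and has $\Theta(\pm1)=0$, $\Theta'(\pm1)=\mp2$. Given a profile, the
equation $y=\int_0^zdt/\Theta(t)$ defines a function $z\colon M^0\to(-1,1)$ with
$dz=\Theta(z)\,dy$, and
\begin{equation}\label{ansatz}
\omega=\sum_a\frac{\omega_a}{x_a}+d(z\theta)
=\sum_a\frac{1+x_az}{x_a}\,\omega_a+\Theta(z)\,dy\wedge d^cy
\end{equation}
is a K\"ahler form on $M^0$. It satisfies $\iota_K\omega=-dz$, so
$K=J\grad_gz$ and $|K|_g^2=Nz=\Theta(z)$. Such metrics are called
{\it admissible}. The profile $1-t^2$ gives the {\it canonical} metric
$(g_c,\omega_c)$, with momentum map $z_c=\tanh y$ and volume form $\mu_c$.

\begin{lemma}\label{ansatz-lemma}
For any profile, $z$ extends smoothly to $M$, and \eqref{ansatz} extends to a
K\"ahler form on $M$ in the class $\Omega$. With $F=\Theta\pc$, we have on $M^0$
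\begin{equation}\label{scal}
\mu_g=\pc(z)\,\nu\wedge dz\wedge\theta,\qquad
\Scal_g=\sigma(z)-F''(z)/\pc(z).
\end{equation}
\end{lemma}
\begin{proof}
We start with the canonical metric. The function
$z_c=(r_0^2-r_\infty^2)/(r_0^2+r_\infty^2)$ is smooth on $M$. Since
$d(z_c\theta)=dd^c\log\cosh y$, \eqref{FS} gives
$\omega_c=\eta+\sum_{a\in\cA}\omega_a/x_a$, which is smooth and represents
$\Omega$. By~\eqref{ansatz} and continuity,
$\omega_c\geq\sum_{a\in\cA}(z_c+1/x_a)\omega_a$ on $M$, so $\omega_c$ is positive
on nonvertical vectors. On the fibres it is a Fubini--Study form. Hence it is
K\"ahler.

For a general profile, $1/\Theta(t)-1/(1-t^2)$ is smooth on $[-1,1]$, so
$y=\artanh z+v(z)$ with $v$ smooth on $[-1,1]$. Putting $\tau=\tanh v(z)$, we
get
\[
\frac{1\pm z_c}{1\pm z}=\frac{1\pm\tau}{1+z\tau},\qquad
\frac{dz_c}{dz}=\frac{1-z_c^2}{\Theta(z)}.
\]
These are smooth positive functions of $z\in[-1,1]$. Thus $z\mapsto z_c$ is a
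diffeomorphism of $[-1,1]$ fixing the endpoints, and $z$ is smooth on $M$. The
$1$-form
\[
(z-z_c)\theta=\frac{z-z_c}{1-z_c^2}\,d^cz_c
\]
is therefore smooth on $M$, and its differential is $\omega-\omega_c$. Comparing
coefficients in~\eqref{ansatz} also gives $\omega\geq\eps\omega_c$ for some
$\eps>0$. So $\omega$ is a K\"ahler form in $\Omega$.

The formula for $\mu_g$ is immediate from~\eqref{ansatz}. Locally on $M^0$ there
is a holomorphic fibre coordinate $\zeta$ such that $y-\mathrm{Re}\,\zeta$ is a
function on $\hat S$. Then
$\mu_g=F(z)\,\nu\wedge\frac i2d\zeta\wedge d\bar\zeta$, and hence
\[
\rho=\sum_a\rho_a-\tfrac12dd^c\log F(z)
=\sum_a\Bigl(\rho_a-\frac{F'}{2\pc}\,\omega_a\Bigr)
-\frac12\Bigl(\frac{F'}{\pc}\Bigr)'dz\wedge\theta.
\]
Taking the trace gives
$\Scal_g=\sigma-\pc'F'/\pc^2-(F'/\pc)'=\sigma-F''/\pc$.
\end{proof}

\subsection{The extremal polynomial}\label{polynomial}

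\begin{defn}
The {\it extremal polynomial} $F_\Omega$ is the solution, for suitable constants
$A$ and $B$, of
\begin{equation}\label{ODE}
F_\Omega''=(At+B+\sigma)\pc,\qquad F_\Omega(\pm1)=0,\qquad
F_\Omega'(\pm1)=\mp2\pc(\pm1).
\end{equation}
\end{defn}

We study it by comparison with the canonical metric. Write $\pc=p_0q$, where
\[
p_0=(1+t)^{d_0}(1-t)^{d_\infty},\qquad q=\prod_{a\in\cA}(1+x_at)^{d_a},
\]
and put $F_c=(1-t^2)\pc$. By~\eqref{scal}, $\Scal_{g_c}=R(z_c)$ with
$R=\sigma-F_c''/\pc$. The polynomial $H=(1-t^2)p_0$ satisfies
\[
\frac{H'}{p_0}=d_0-d_\infty-(n+1)t,\qquad
\frac{H''}{p_0}=\frac{2d_0(d_0+1)}{1+t}+\frac{2d_\infty(d_\infty+1)}{1-t}
-n(n+1).
\]
Since $F_c=Hq$, the Leibniz rule gives
\begin{equation}\label{R}
R=n(n+1)+\sum_{a\in\cA}\frac{2d_as_ax_a}{1+x_at}
+2\bigl((n+1)t-d_0+d_\infty\bigr)\frac{q'}q-(1-t^2)\frac{q''}q.
\end{equation}
This is smooth for $t\in[-1,1]$ and $x$ in the whole cube $(-1,1)^\cA$.

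\begin{lemma}\label{poly-lemma}
For each $x\in(-1,1)^\cA$, \eqref{ODE} has a unique solution $(F_\Omega,A,B)$.
It has the form $F_\Omega=(1-t^2)p_0Q$, where $Q$ is a polynomial of degree
$\leq d+1$ with $Q(\pm1)=q(\pm1)$. The constant $A$ and the coefficients of $Q$
are rational functions of $x$ with no poles in the cube. At $x=0$ we have $Q=1$,
and
\begin{equation}\label{A}
A=-2(n+1)\sum_{a\in\cA}d_ax_a+O(|x|^2).
\end{equation}
For $x\in\cX$, we have $\deg F_\Omega\leq m+1$ if and only if $A=0$.
\end{lemma}
\begin{proof}
Since $F_c$ satisfies the boundary conditions in~\eqref{ODE}, the problem for
$G=F_\Omega-F_c$ is
\begin{equation}\label{G}
G''=(R+At+B)\pc,\qquad G(\pm1)=G'(\pm1)=0.
\end{equation}
This is solvable, and then uniquely, exactly when $G''$ is orthogonal to $1$ and
$t$ on $[-1,1]$. In other words, $-At-B$ must be the orthogonal projection of $R$
onto the affine functions in $L^2(\pc\,dt)$. This is a linear system for $A$ and
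$B$, with coefficients polynomial in $x$ and with positive Gram determinant.

The polynomial $G''$ is divisible by $p_0$, because $R$ is smooth at $\pm1$. By
the boundary conditions, $G$ is then divisible by $(1-t^2)^2p_0$. Hence
$Q=q+G/H$ is a polynomial which agrees with $q$ at $\pm1$, and it depends on $x$
as stated. The claims about degrees follow from~\eqref{ODE}, since $\sigma\pc$
has degree $\leq m-2$ and $\pc$ has degree $\leq m-1$, with equality for
$x\in\cX$.

At $x=0$ the function $R$ is constant, so $G=0$ and $Q=1$. Near $x=0$ we have
$q'/q=\sum_{a\in\cA}d_ax_a+O(|x|^2)$ and $q''/q=O(|x|^2)$, uniformly in $t$. So
by~\eqref{R}, $R$ differs by $O(|x|^2)$ from an affine function of slope
$2(n+1)\sum_{a\in\cA}d_ax_a$. The same is then true of its projection, which
proves~\eqref{A}.
\end{proof}

\section{Invariant metrics in an admissible class}\label{invariant}

Throughout this section $(g,\omega)$ is an arbitrary $K$-invariant K\"ahler
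metric in $\Omega$. By the $\partial\db$-lemma and averaging,
$\omega=\omega_c+\ddb\varphi$ for a real $K$-invariant function $\varphi$. We
put
\[
z=z_c+Z\varphi=z_c+\tfrac12N\varphi.
\]
This function is real, and $\iota_Z\omega_c=i\db z_c$ gives
$\iota_Z\omega=i\db z$. Hence $K=J\grad_gz$ and $Zz=\frac12|K|_g^2$. The critical
points of $z$ are the zeros of $K$, where $z=z_c=\pm1$. As $M$ is compact and
connected, $z$ maps $M$ onto $[-1,1]$, and every $t\in(-1,1)$ is a regular value.

\subsection{An invariance lemma}\label{stokes}

We use the following standard form of the principle behind the invariants of
Duistermaat--Heckman~\cite{DH} and Futaki--Mabuchi~\cite{FM}.

\begin{lemma}\label{DH}
Let $Y$ be a holomorphic $(1,0)$ vector field, $\chi$ a closed $(1,1)$-form and
$h$ a complex function on $M$, with $\iota_Y\chi=i\db h$. Then for any smooth
function $\phi$ and any polynomial $f$,
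\[
\int_Mf(h+Y\phi)\,(\chi+\ddb\phi)^m=\int_Mf(h)\,\chi^m.
\]
\end{lemma}
\begin{proof}
Put $\chi_t=\chi+t\,\ddb\phi$ and $h_t=h+tY\phi$. Since $Y$ is holomorphic,
$\iota_Y\chi_t=i\db h_t$. Contracting $\partial\phi\wedge\chi_t^m=0$ with $Y$
gives $(Y\phi)\chi_t^m=mi\,\partial\phi\wedge\db h_t\wedge\chi_t^{m-1}$.
Therefore
\begin{align*}
\frac d{dt}\bigl(f(h_t)\chi_t^m\bigr)
&=mi\bigl(\partial\phi\wedge\db f(h_t)+f(h_t)\,\partial\db\phi\bigr)
\wedge\chi_t^{m-1}\\
&=-mi\,d\bigl(f(h_t)\,\partial\phi\wedge\chi_t^{m-1}\bigr),
\end{align*}
which integrates to zero by Stokes' theorem.
\end{proof}

\subsection{Scalar curvature and the length of $K$}\label{length}

We first apply the lemma to the forms $\omega+s\rho$.

\begin{prop}\label{identity}
Put $u=\Scal_g+Az+B$. Then for any polynomial $f$,
\begin{equation}\label{key}
\int_Mf''(z)\,|K|_g^2\,\mu_g+\int_Mf(z)\,u\,\mu_g
=C\int_{-1}^1f''F_\Omega\,dt.
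\end{equation}
In particular, $u$ is $L^2$-orthogonal to $1$ and $z$.
\end{prop}
\begin{proof}
In holomorphic coordinates we have
\[
\rho=-\ddb\log\det(g_{j\bar k}),\qquad
\dv_gZ=\textstyle\sum_j\partial_jZ^j+Z\log\det(g_{j\bar k}),
\]
so $\iota_Z\rho=-i\db\dv_gZ$. If $\mu_g=e^\psi\mu_c$ and $\rho_c$ is the Ricci
form of $g_c$, these formulae also give $\rho=\rho_c-\ddb\psi$ and
$\dv_gZ=\dv_{g_c}Z+Z\psi$. For real $s$, apply Lemma~\ref{DH} with
\[
Y=Z,\qquad\chi=\omega_c+s\rho_c,\qquad h=z_c-s\dv_{g_c}Z,\qquad
\phi=\varphi-s\psi.
\]
It shows that
\[
\int_Mf(z-s\dv_gZ)\,\frac{(\omega+s\rho)^m}{m!}
\]
is the same polynomial in $s$ for $g$ as for $g_c$. Its constant term is
$\int_Mf(z)\mu_g$. By the divergence theorem, the coefficient of $s$ is
\[
\int_M\bigl(\tfrac12f(z)\Scal_g-f'(z)\dv_gZ\bigr)\mu_g
=\frac12\int_M\bigl(f(z)\Scal_g+f''(z)|K|_g^2\bigr)\mu_g.
\]
Using this for $f$, and the constant term for $(At+B)f$, we see that the left
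side of~\eqref{key} may be computed with $g_c$. By~\eqref{scal} and~\eqref{G} it
then equals
\[
C\int_{-1}^1(f''F_c+fG'')\,dt=C\int_{-1}^1f''(F_c+G)\,dt,
\]
and $F_c+G=F_\Omega$. For the last assertion take $f=1$ and $f=t$.
\end{proof}

\subsection{Holomorphy potentials}\label{potentials}

We next apply the lemma to the vector fields $Z+sW$, in order to control the
second term of~\eqref{key} when $g$ is extremal.

\begin{prop}\label{affine}
Let $u$ be a $K$-invariant function whose $(1,0)$-gradient $W$ with respect to
$g$ is holomorphic. If $u$ is $L^2$-orthogonal to $1$ and $z$, then it is
$L^2$-orthogonal to every polynomial in $z$.
\end{prop}
\begin{proof}
Since $u$ and $g$ are $K$-invariant, $[K,W]=0$. So the complex function
$u_c=u-W\varphi$ is $K$-invariant, and $\iota_W\omega_c=i\db u_c$. Apply
Lemma~\ref{DH} to a primitive of a polynomial $f$, with $Y=Z+sW$,
$\chi=\omega_c$, $h=z_c+su_c$ and $\phi=\varphi$. The coefficients of $s$ give
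\begin{equation}\label{transfer}
\int_Mf(z)\,u\,\mu_g=\int_Mf(z_c)\,u_c\,\mu_c.
\end{equation}

We claim that $u_c$ is affine in $z_c$ on each $\C\mult$-orbit in $M^0$.
Evaluating $\omega_c(W,\bar Z)$ in two ways gives
$Wz_c=\bar Zu_c=\frac12Nu_c$. The holomorphic field $W$ commutes with the
antiholomorphic field $\bar Z$, and hence with $N=2\bar Z-iK$. Since
$Nz_c=1-z_c^2$, it follows that
\[
N(Wz_c)=W(1-z_c^2)=-2z_c\,Wz_c,\qquad N(1-z_c^2)=-2z_c(1-z_c^2).
\]
Thus $N$ annihilates $\lambda_1=2Wz_c/(1-z_c^2)$. It also annihilates
$\lambda_0=u_c-\lambda_1z_c$, because $Nu_c=\lambda_1Nz_c$. Both functions are
$K$-invariant, so they are pulled back from $\hat S$, and the claim follows.

Substituting $u_c=\lambda_1z_c+\lambda_0$ and the volume form~\eqref{scal}
into~\eqref{transfer}, we obtain
\[
\int_Mf(z)\,u\,\mu_g=\int_{-1}^1f\,\ell\,\pc\,dt,\qquad
\ell(t)=2\pi\int_{\hat S}(\lambda_1t+\lambda_0)\,\nu.
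\]
By hypothesis this vanishes for $f=1$ and $f=t$, hence for the affine function
$f=\bar\ell$. As $\pc>0$ on $(-1,1)$, we conclude that $\ell=0$.
\end{proof}

\section{Extremal metrics in an admissible class}\label{extremal}

\subsection{The level set formula}

\begin{proof}[Proof of Theorem~\ref{level}]
Since $g$ is extremal and $K$-invariant, $u=\Scal_g+Az+B$ is $K$-invariant and
has holomorphic $(1,0)$-gradient. It is orthogonal to $1$ and $z$ by
Proposition~\ref{identity}. So by Proposition~\ref{affine}, the second term
of~\eqref{key} vanishes for all $f$. Hence
\[
\int_Mh(z)\,|K|_g^2\,\mu_g=C\int_{-1}^1hF_\Omega\,dt
\]
for every polynomial $h$, and so for every continuous $h$ on $[-1,1]$. Since
$|dz|_g=|K|_g$, the coarea formula turns the left side into
\[
\int_{-1}^1h(t)\Bigl(\int_{z^{-1}(t)}|K|_g\,dA_g\Bigr)dt.
\]
The inner integral is continuous on $(-1,1)$, because $z$ is a proper submersion
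over this interval. This proves~\eqref{level-formula}. For $|t|<1$ the level set
is a nonempty hypersurface on which $K$ has no zeros, so $F_\Omega(t)>0$.
\end{proof}

\subsection{The classes containing extremal and CSC metrics}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) Suppose that $\Omega$ contains an extremal metric $g$. In a connected Lie
group, every compact subgroup is conjugate into any given maximal compact
subgroup~\cite{iwasawa}. So by Theorem~\ref{calabi} there is
$\Psi\in\Aut_0(M)$ such that $\Psi^*g$ is $K$-invariant. This metric is extremal
and lies in $\Omega$, and Theorem~\ref{level} gives $F_\Omega>0$ on $(-1,1)$.

Conversely, suppose that $F_\Omega>0$ on $(-1,1)$. By Lemma~\ref{poly-lemma},
$\Theta=F_\Omega/\pc=(1-t^2)Q/q$ is a profile. By Lemma~\ref{ansatz-lemma} and
\eqref{ODE}, it defines an admissible metric in $\Omega$ with scalar curvature
$-Az-B$, and this metric is extremal.

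(ii) The metric just constructed is CSC if and only if $A=0$, which by
Lemma~\ref{poly-lemma} means that $\deg F_\Omega\leq m+1$. For any $K$-invariant
metric $g$ in $\Omega$, let $z_0$ be the mean value of $z$. By
Proposition~\ref{identity}, the normalized Futaki invariant is
\begin{equation}\label{futaki}
\mathfrak F_\Omega(K)=\frac1{\Vol(M)}\int_M(z-z_0)\Scal_g\,\mu_g
=-\frac A{\Vol(M)}\int_M(z-z_0)^2\mu_g.
\end{equation}
So it too vanishes exactly when $A=0$.

(iii) Since $Q(\pm1)=q(\pm1)>0$, the condition in (i) says that $Q>0$ on the
compact interval $[-1,1]$. By Lemma~\ref{poly-lemma}, this is an open condition
on $x\in(-1,1)^\cA$, and it holds at $x=0$. Hence it defines an open set
$U\subset\cX$ which contains $\cX_\eps=\{x\in\cX:|x|<\eps\}$ for some $\eps>0$.

(iv) If $\Omega$ contains a CSC metric, then $x\in U$ by (i). We may take the
metric to be $K$-invariant, as above, and then \eqref{futaki} gives $A=0$.
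Together with (ii), this shows that the classes containing a CSC metric form the
set $\{x\in U:A(x)=0\}$. The function $A$ is real analytic on the cube and is not
identically zero, by~\eqref{A}, so this set is a real analytic hypersurface.

If both signs occur among the $\omega_a$, there are $x^\pm\in\cX$ with
$\pm\sum_{a\in\cA}d_ax_a^\pm>0$. For small $\delta>0$, the points $\delta x^\pm$
lie in the convex set $\cX_\eps\subset U$, and by~\eqref{A} the function $A$ has
opposite signs at them. It therefore vanishes on the segment joining them.
\end{proof}

\begin{rem}
The proof in~\cite{ACGT} passes through the statement that every extremal metric
in $\Omega$ is admissible up to automorphism. This statement is not part of
Theorem~\ref{main}, and we have not needed it. It can be recovered afterwards
from parts (i) and (ii) and the uniqueness of extremal metrics~\cite{BB,CT}.
\end{rem}

\end{document}
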